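\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\cK}{\overline{\mathcal K}}
\newcommand{\sR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
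\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\title[A direct Galerkin construction for stochastic FSI]{A direct Galerkin
construction for a 2D stochastic fluid-structure interaction problem with
longitudinal displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tawri's theorem on the existence of martingale
solutions for a 2D incompressible, viscous fluid coupled to an elastic wall
that moves both radially and longitudinally, when multiplicative noise acts on
the fluid and on the wall. The proof rests on a projection onto the
divergence-free fields of the current domain that does not change the velocity
of the wall. It reduces the coupled problem to finite-dimensional stochastic
differential equations whose solutions satisfy the incompressibility and the
kinematic coupling conditions exactly. A single passage to the limit completes
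the construction.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a fluid-structure interaction (FSI) problem on a randomly
moving domain. A fluid governed by the 2D Navier-Stokes equations flows through
a channel whose upper wall is elastic and can be displaced in any direction.
Velocities and contact forces are matched at the current position of the wall,
and both media are forced by multiplicative noise.

Tawri \cite{T23} proved that this problem has a martingale solution up to an
almost surely positive stopping time, at which the geometry reaches prescribed
bounds. Our main result, Theorem \ref{main}, is a new proof of that theorem,
with the same data, noise, stopping time and random test functions. The proof
in \cite{T23} splits the problem in time, penalizes the divergence, adds
viscosity to the wall, and poses the fluid equations on an artificial domain.
It then takes two successive limits, each with its own tightness argument and
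change of probability space. We use one Galerkin approximation and one limit.

For weak solutions of the deterministic problem we refer to
\cite{CDEG,LR14,MC13,MS22} when the wall moves in one prescribed direction, and
to \cite{CGM,KSS23} when it does not. The stochastic problem with radial
displacement was solved in \cite{TC23}, and variants with slip or with a
compressible fluid are treated in \cite{T24,KT24}. Transport noise on a shell
moving in the normal direction is studied in \cite{BMM,BM26}. The construction
in \cite{BMM} solves a linearized and regularized problem by a Galerkin method,
applies a fixed point argument, and then removes the regularization. We know of
no proof of the theorem of \cite{T23} other than by splitting and penalization.

There are three issues to address: (1) the space of admissible velocities
depends on the unknown displacement $\eta$, (2) the approximate velocities have
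to converge strongly, and (3) the test functions are random and depend on the
solution. One operator resolves all three. It is a projection $\Pi_\eta$ onto
the fields that are divergence-free in the geometry determined by $\eta$, and
it preserves the trace on the wall (Lemma \ref{proj}). For (1), we expand the
velocity in the fields $\Pi_\eta q_j$, where $(q_j)$ is a fixed basis. Because
their traces do not depend on $\eta$, the wall has finitely many degrees of
freedom. The scheme is then a finite-dimensional mechanical system, and no
linearization or fixed point is needed. For (2), it is enough to control the
scalar momenta obtained by pairing the velocity with $\Pi_\eta q_j$, and these
are given by the scheme itself. For (3), we pass to the limit only with the
deterministic $q_j$. An admissible test process satisfies $\Pi_\eta q=q$, so it
can be inserted afterwards by It\^o's product rule.

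Several ingredients come from earlier work. The Piola transform, Bogovskii's
operator and a flux correction are combined in the last step of \cite{T23} to
adjust test functions. We use the same tools, but we correct the flux at the
outlet instead of on the wall, and we base the whole approximation on the
resulting operator. Galerkin bases that move with the domain appear in
\cite{CDEG,LR14,MS23}. In \cite{MS23} the coupling is restored by a fixed point
at the Galerkin level, and the flux is also sent through the open boundary.
Testing a stochastic FSI problem with transforms of fixed functions is done in
\cite{BMM}. Obtaining compactness by pairing momentum with velocity follows
\cite{LR14,MS22}, and the probabilistic part follows the usual method of
\cite{Ben,FG95}. Besides standard facts on Sobolev spaces and stochastic
analysis, we quote only Korn's inequality and the mapping properties of
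Bogovskii's operator, both on a fixed rectangle.

\section{Problem setup}

\subsection{The deterministic model}
Let $\sO=(0,L)\times(0,1)$, with coordinates $(z,r)$. Its top side $\Gamma$ is
identified with $(0,L)$. The left, right and bottom sides are $\Gamma_{in}$,
$\Gamma_{out}$ and $\Gamma_b$. The wall has displacement
$\eta=(\eta_z,\eta_r)$ and occupies the curve $\varphi(t,z)=(z,1)+\eta(t,z)$.
We use the same notation for spaces of scalar and of vector-valued functions.

\smallskip\noindent{\bf The fluid.} Below the wall, the velocity $u$ and the
pressure $p$ satisfy
\[
\partial_tu+(u\cdot\nabla)u=\nabla\cdot\mathbb T+F_u^{ext},\qquad
\nabla\cdot u=0,\qquad \mathbb T=-pI+2\nu D(u),
\]
where $\nu>0$ and $D(u)$ is the symmetric part of $\nabla u$. On
$\Gamma_{in/out}$ we impose $u_r=0$ and $p+\frac12|u|^2=P_{in/out}(t)$, with
given $P=(P_{in},P_{out})\in L^2(0,T)$. On $\Gamma_b$ we impose
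$u_r=\partial_ru_z=0$.

\smallskip\noindent{\bf The structure and the coupling.} The wall is clamped,
that is, $\eta(t)\in H^2_0(0,L)$, and
\[
\partial_t^2\eta+\sL_e\eta
=-|\partial_z\varphi|\,(\mathbb Tn)\circ\varphi+F_\eta^{ext},
\qquad \partial_t\eta=u\circ\varphi .
\]
Here $n$ is the outer unit normal and $\sL_e:H^2_0(0,L)\to H^{-2}(0,L)$ is
bounded, symmetric and coercive. The initial values of
$(u,\eta,\partial_t\eta)$ are $(u_0,\eta_0,v_0)$.

\subsection{ALE mappings and a weak formulation}
From now on the fluid velocity is pulled back to $\sO$. Write
$\gamma u=u|_\Gamma$, and let $\hat u=(u,\gamma u)$, which is an element of
$\bH=L^2(\sO)\times L^2(0,L)$. We fix $\frac32<\sigma<s<2$ and set
\begin{gather*}
V=\{u\in H^1(\sO):u_r=0\text{ on }\partial\sO\setminus\Gamma\},\qquad
\sD=\{q\in V:\gamma q\in H^2_0(0,L)\},\\
X=H^{5/6}(\sO),\qquad Y=H^\sigma_0(0,L).
\end{gather*}
The space $\sD$ is a separable Hilbert space with
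$\|q\|_\sD^2=\|q\|_V^2+\|\gamma q\|_{H^2}^2$. The embedding $V\subset X$ is
compact, $X\subset L^4(\sO)$, and $\gamma:X\to H^{1/3}(0,L)$ is bounded.
Moreover $\sD$ is dense in $V$. Indeed, smooth fields are dense in $V$, and we
may multiply such a field by logarithmic cut-offs $0\le\chi_n\le1$ that vanish
near the two ends of $\Gamma$ and satisfy $\chi_n\to1$ a.e.\ and
$\|\nabla\chi_n\|_{L^2}\to0$.

Let $Ev$ be the harmonic function in $\sO$ that equals $v$ on $\Gamma$ and $0$
on the other sides. As in \cite{T23}, the Arbitrary Lagrangian-Eulerian (ALE)
map is $A_\eta=\mathrm{id}+E\eta$.

\begin{lem}[Harmonic extension]\label{ext}
With $\rho=4/(5-2\sigma)>2$, we have
\[
\|Ev\|_{W^{2,\rho}(\sO)}\le C\|v\|_Y,\qquad
\|Ev\|_{L^4(\sO)}+\|\nabla Ev\|_{L^{4/3}(\sO)}\le C\|v\|_{H^{1/3}(0,L)} .
\]
\end{lem}

\begin{proof}
Let $\lambda_k=k\pi/L$ and $v=\sum v_k\sin\lambda_kz$. By odd reflection,
$\sum\lambda_k^{2\alpha}|v_k|^2\le C\|v\|_{H^\alpha}^2$ for $\alpha=\frac13$,
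and also for $\alpha=\sigma$ if $v\in Y$. From
$Ev=\sum v_k\sin(\lambda_kz)\sinh(\lambda_kr)/\sinh\lambda_k$ we get
\[
\|\nabla^iEv(\cdot,r)\|^2_{L^2(0,L)}
\le C\sum_k\lambda_k^{2i}e^{-2\lambda_k(1-r)}|v_k|^2,\qquad 0\le i\le3 .
\]
Integration in $r$ gives $\|Ev\|_{H^i}^2\le C\sum\lambda_k^{2i-1}|v_k|^2$.
Interpolating between $i=2$ and $i=3$, we see that $E$ maps $Y$ to
$H^{\sigma+1/2}(\sO)\subset W^{2,\rho}(\sO)$. For $i\le1$ the right side above
is at most $C(1-r)^{-4/3}\|v\|_{H^{1/3}}^2$. Since $(1-r)^{-8/9}$ is
integrable, $E$ maps $H^{1/3}(0,L)$ to $W^{1,4/3}(\sO)\subset L^4(\sO)$.
\end{proof}

Put $F_\eta=\nabla A_\eta$ and $J_\eta=\det F_\eta$. The set
$\sG=\{\eta\in Y:\min_{\bar\sO}J_\eta>0\}$ is open in $Y$. Since $\rho>2$, the
space $W^{1,\rho}(\sO)\subset C(\bar\sO)$ is a Banach algebra, and it acts
boundedly by multiplication on $H^1(\sO)$ and on $H^1_0(\sO)$. In particular
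$F_\eta^{\pm1}$ and $J_\eta^{\pm1}$ are smooth functions of $\eta\in\sG$ with
values in $W^{1,\rho}(\sO)$. We define $\nabla^\eta u=\nabla u\,F_\eta^{-1}$,
and denote its symmetric part by $D^\eta(u)$ and its trace by $\dv^\eta u$.

Given $\delta_1,\delta_2>0$, let
\[
\sK=\Big\{\eta\in H^s_0(0,L):\ \min_{\bar\sO}J_\eta>\delta_1,\
\|\eta\|_{H^s}<1/\delta_2\Big\},
\]
and let $\cK$ be defined by the corresponding non-strict inequalities. Then
$\sK$ is open in $H^s_0(0,L)$, while $\cK$ is a compact subset of $\sG$ in the
topology of $Y$. Hence whatever is continuous on $\sG$ is bounded and uniformly
continuous on $\cK$. Below, constants $C$ may depend on $\delta_1,\delta_2$ and
the data, but not on $\eta\in\cK$ or on the approximation parameter $N$. For a
path $\eta\in C([0,T];H^s_0(0,L))$ we set
\begin{equation}\label{exit}
T^\eta=T\wedge\inf\{t\ge0:\eta(t)\notin\sK\}.
\end{equation}
As $\sK$ is open, $T^\eta$ is a lower semicontinuous function of the path.

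The next lemma is Korn's inequality in curvilinear coordinates
(cf.\ \cite{C05}).

\begin{lem}[Korn's inequality]\label{korn}
For $\eta\in\cK$ and $u\in V$,
\[
\|u\|_V^2\le C\int_\sO J_\eta|D^\eta(u)|^2+C\|u\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
The field $y=F_\eta^Tu$ satisfies
$D(y)=F_\eta^TD^\eta(u)F_\eta+\sum_ku_k\nabla^2(A_\eta)_k$. Korn's inequality
$\|y\|_{H^1}\le C(\|D(y)\|_{L^2}+\|y\|_{L^2})$ on $\sO$ therefore gives
\[
\|u\|_V\le C\|y\|_{H^1}\le C\|D^\eta(u)\|_{L^2}+C\|u\|_{L^{2\rho/(\rho-2)}} .
\]
By the compact Sobolev embedding, the last term is at most
$\frac12\|u\|_V+C\|u\|_{L^2}$.
\end{proof}

We now list the terms of the weak formulation. For $u\in V$, $q\in\sD$ and
$\eta\in\sG\cap H^2_0(0,L)$, let $w=E\gamma u$, which is the ALE velocity when
$\partial_t\eta=\gamma u$. Define
\begin{align*}
(u,q)_\eta&=\int_\sO J_\eta\,u\cdot q+\int_0^L\gamma u\cdot\gamma q,\qquad
\ell_t(q)=P_{in}(t)\int_{\Gamma_{in}}q_z-P_{out}(t)\int_{\Gamma_{out}}q_z,\\
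b^\eta(u,w,q)&=\frac12\int_\sO J_\eta\Big(((u-w)\cdot\nabla^\eta)u\cdot q
-((u-w)\cdot\nabla^\eta)q\cdot u\Big),\\
\sA(t,\eta,u;q)&=-b^\eta(u,w,q)+\frac12\int_\sO J_\eta(\dv^\eta w)\,u\cdot q\\
&\qquad-2\nu\int_\sO J_\eta D^\eta(u):D^\eta(q)
-\langle\sL_e\eta,\gamma q\rangle+\ell_t(q).
\end{align*}

\subsection{The stochastic framework and definition of martingale solutions}
Let $W$ be a Wiener process in a separable Hilbert space $U$ with trace class
covariance $Q$, and let $U_0=Q^{1/2}U$. We write $L_2$ for spaces of
Hilbert-Schmidt operators. The external force is $G\,dW$. The coefficient $G$
depends on the two velocities and on the displacement. Since the wall velocity
is $\gamma u$, we write it as $G(u,\eta)$.

\begin{assm}\label{G}
The map $G:V\times H^s(0,L)\to L_2(U_0;\bH)$ satisfies
\begin{align*}
\|G(u,\eta)\|&\le\|\eta\|_{H^s}\|u\|_{L^2}+\|\gamma u\|_{L^2},\\
\|G(u_1,\eta)-G(u_2,\eta)\|&\le\|\eta\|_{H^s}\|u_1-u_2\|_{L^2}
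+\|\gamma u_1-\gamma u_2\|_{L^2},\\
\|G(u,\eta_1)-G(u,\eta_2)\|&\le\|\eta_1-\eta_2\|_{H^s}\|u\|_{L^2}.
\end{align*}
\end{assm}

The initial data are deterministic and satisfy
\begin{equation}\label{data}
u_0\in L^2(\sO),\qquad v_0\in L^2(0,L),\qquad \eta_0\in H^2_0(0,L)\cap\sK .
\end{equation}
We put $f_0=(J_{\eta_0}u_0,v_0)\in\bH$. The energy class is described by
\[
\sR(u,\eta)=\|u\|^2_{L^2(0,T;V)}+\|\hat u\|^2_{L^\infty(0,T;\bH)}
+\|\eta\|^2_{L^\infty(0,T;H^2_0)}\in[0,\infty].
\]

\begin{defn}[Martingale solution]\label{sol}
A martingale solution consists of a filtered probability space
$(\Omega,\sF,(\sF_t),\bP)$ satisfying the usual conditions, an
$(\sF_t)$-Wiener process $W$ with covariance $Q$, progressively measurable
processes $u$ and $\eta$, and an a.s.\ positive stopping time $\tau$, such
that:
\begin{enumerate}
\item $\bE\,\sR(u,\eta)<\infty$. Almost surely, $\eta$ takes values in $\sG$,
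$\eta(0)=\eta_0$, and $\partial_t\eta=\gamma u$ and $\dv^\eta u=0$ a.e.\ on
$(0,T)$.
\item For every adapted process $q$ with $C^1$ paths in $\sD$ and
$\dv^\eta q=0$, we have, a.s.\ for almost every $t\in[0,\tau)$,
\begin{equation}\label{weak}
\begin{split}
(u(t),q(t))_{\eta(t)}=(f_0,\hat q(0))_\bH
&+\int_0^t\big[(u,\partial_tq)_\eta+\sA(t',\eta,u;q)\big]\,dt'\\
&+\int_0^t(G(u,\eta)\,dW,\hat q)_\bH .
\end{split}
\end{equation}
\end{enumerate}
\end{defn}

\begin{remark}\label{compare}
This is Definition 1 of \cite{T23}, with three differences.

(a) We do not ask $q$ to be essentially bounded or the initial data to be
compatible, and we bound $\eta_0$ in $H^s$ instead of in the larger $H^2$ norm.

(b) In \cite{T23} it is assumed that $\delta_2>C_*$, where $C_*$ is a constant
with $\|\nabla E\eta\|_{L^\infty}\le C_*\|\eta\|_{H^s}$. Then $E\eta$ is a
contraction for $\eta\in\cK$, so $A_\eta$ is a diffeomorphism onto the physical
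domain. This is needed to interpret the solution, but not in our proof.

(c) The factor $\frac12$ in front of the term with $\dv^\eta w$ is missing from
the display in that definition. This is a misprint. The equation that is proved
in \cite[Theorem 5.5]{T23} contains
\[
-\frac12\int_\sO J_\eta\Big((u\cdot\nabla^\eta)u\cdot q
-((u-2w)\cdot\nabla^\eta)q\cdot u\Big)
+\frac12\int_0^L|\partial_z\varphi|\,(\gamma u\cdot n)(\gamma u\cdot\gamma q),
\]
and the divergence theorem, applied to $(u\cdot q)w$, shows that this equals
the first two terms of $\sA$.
\end{remark}

\section{Galerkin scheme}

\subsection{A projection that preserves the wall velocity}
We use Bogovskii's operator in the following form
\cite[Theorem 2.5]{GHH06}. There is a bounded linear map
$\sB:L^2(\sO)\to H^1_0(\sO)$ such that
\begin{equation}\label{bog}
\dv\sB f=f\ \text{ if }\int_\sO f=0,\qquad
\|\sB f\|_{L^{4/3}}\le C\|f\|_{(W^{1,4}(\sO))'}\ \text{ for all }f .
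\end{equation}

\begin{lem}[The projection]\label{proj}
There is a smooth map $\eta\mapsto\Pi_\eta$ from $\sG$ to the bounded operators
on $V$ with the following properties.
\begin{enumerate}
\item $\dv^\eta\Pi_\eta q=0$ and $\gamma\Pi_\eta q=\gamma q$ for all $q\in V$.
If $\dv^\eta q=0$, then $\Pi_\eta q=q$.
\item Let $\Pi'_\eta[v]$ be the derivative in the direction $v\in Y$. Then
$(v,q)\mapsto\Pi_\eta'[v]q$ extends to a bounded bilinear map
$H^{1/3}(0,L)\times\sD\to L^{8/7}(\sO)$, which is norm continuous in
$\eta\in\sG$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the subscript $\eta$ from $A$, $F$ and $J$. For vectors in $\R^2$ let
$a\times b=a_1b_2-a_2b_1$, and consider the symmetric bracket
\[
\{f,g\}=\partial_zf\times\partial_rg+\partial_zg\times\partial_rf
=\dv\big(\adj(\nabla f)g\big),\qquad
\adj(\nabla f)g=(g\times\partial_rf,\ \partial_zf\times g).
\]
Then $\{A,q\}=J\dv^\eta q$. With $K=J^{-1}F$ we have $\adj(F)K=I$, which gives
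Piola's identity $\{A,Kg\}=\dv g$ for $g\in H^1(\sO)$.

The field $\xi=(2z(1-r)/L,\,0)$ belongs to $\sD$ and vanishes on $\Gamma$ and
$\Gamma_{in}$. Since $A=\mathrm{id}$ on $\Gamma_b$ and $\Gamma_{out}$, the
divergence theorem gives $\int_\sO\{A,\xi\}=\int_{\Gamma_{out}}\xi_z=1$. Define
\[
\Lambda q=q-\xi\int_\sO\{A,q\},\qquad
\Theta q=q-K\sB\{A,q\},\qquad \Pi_\eta=\Theta\Lambda .
\]
Both $\Lambda$ and $\Theta$ are bounded on $V$, depend smoothly on $\eta$,
preserve $\gamma q$, and fix $q$ if $\{A,q\}=0$. As $\{A,\Lambda q\}$ has mean
zero,
\[
\{A,\Pi_\eta q\}=\{A,\Lambda q\}-\dv\sB\{A,\Lambda q\}=0 .
\]
This proves (1).

For (2), let $v\in Y$ and $w=Ev$. Differentiation gives
\begin{equation}\label{dPi}
\Pi'_\eta[v]q=-\Big(\int_\sO\{w,q\}\Big)\Theta\xi-K\sB\{w,\Lambda q\}
-\big(J^{-1}\nabla w-J^{-2}\{A,w\}F\big)\sB\{A,\Lambda q\}.
\end{equation}
Because $w=0$ on $\partial\sO\setminus\Gamma$, for smooth $\phi$ and $q$ we
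have
\[
\int_\sO\phi\,\{w,q\}=-\int_\sO\nabla\phi\cdot\adj(\nabla q)w
-\int_0^L\gamma q\times\partial_z(v\,\gamma\phi)\,dz .
\]
By density this holds for all $q\in H^1(\sO)$. If $q\in\sD$, we move
$\partial_z$ back onto $\gamma q$. Using $W^{1,4}(\sO)\subset C(\bar\sO)$ and
Lemma \ref{ext}, we obtain
\[
\|\{w,q\}\|_{(W^{1,4})'}\le C\big(\|w\|_{L^4}+\|v\|_{L^2}\big)\|q\|_\sD
\le C\|v\|_{H^{1/3}}\|q\|_\sD .
\]
With \eqref{bog}, this bounds the first two terms of \eqref{dPi} in $L^{4/3}$.
The third term is a product of a factor bounded in $L^{4/3}$ by
$C\|v\|_{H^{1/3}}$ and a factor bounded in $H^1\subset L^8$ by $C\|q\|_V$, so
it is bounded in $L^{8/7}$. In these estimates $\eta$ enters only through
$F,J^{-1}\in C(\bar\sO)$, $\Theta\xi\in V$ and the operator $\Lambda$ on $\sD$,
all of which are continuous in $\eta$. Since $Y$ is dense in $H^{1/3}(0,L)$,
(2) follows.
\end{proof}

\subsection{Definition of the scheme}
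If we formally take the test function $\Pi_{\eta(t)}q$ in \eqref{weak}, with
$q\in\sD$ fixed, we obtain $d\mu=\Phi\,dt+\Sigma\,dW$ in $\sD'$ with initial
value $\mu_0$. Here
\begin{equation}\label{coef}
\begin{split}
\langle\mu(\eta,u),q\rangle&=(u,\Pi_\eta q)_\eta,\qquad\qquad
\langle\mu_0,q\rangle=(f_0,\widehat{\Pi_{\eta_0}q})_\bH,\\
\langle\Phi(t,\eta,u),q\rangle&=\sA(t,\eta,u;\Pi_\eta q)
+\int_\sO J_\eta\,u\cdot\Pi'_\eta[\gamma u]q,\\
\langle\Sigma(\eta,u)h,q\rangle&=(G(u,\eta)h,\widehat{\Pi_\eta q})_\bH,
\qquad h\in U_0 .
\end{split}
\end{equation}
Collecting the quadratic terms and the viscous term, we can write
\begin{equation}\label{struct}
\langle\Phi(t,\eta,u),q\rangle=\langle B_\eta(u,u)+S_\eta u,q\rangle
-\langle\sL_e\eta,\gamma q\rangle+\ell_t(\Pi_\eta q),
\end{equation}
where $B_\eta:X\times V\to\sD'$ is bounded and bilinear, $S_\eta:V\to\sD'$ is
bounded and linear, and both are norm continuous in $\eta\in\sG$. The first
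argument of $B_\eta$ is the one that appears in $u-w$, in $\dv^\eta w$ and in
$\Pi'_\eta[\gamma u]$. By Lemmas \ref{ext} and \ref{proj}, its $X$ norm
controls these three quantities in $L^4$, $L^{4/3}$ and $L^{8/7}$ respectively.
The remaining factors are handled by H\"older's inequality and
$V\subset L^8(\sO)$. In particular, for $\eta\in\cK\cap H^2_0(0,L)$,
\begin{equation}\label{growth}
\|\Phi(t,\eta,u)\|_{\sD'}
\le C\big(1+\|u\|_V^2+\|\eta\|_{H^2}^2+|P(t)|^2\big),\qquad
\|\Sigma(\eta,u)\|_{L_2(U_0;\sD')}\le C\|\hat u\|_\bH .
\end{equation}

Fix an orthonormal basis $(q_j)$ of $\sD$, a stochastic basis carrying $W$, and
$N\in\mathbb N$. The unknowns of the scheme are a position $c\in\R^N$ and a
momentum $m\in\R^N$. They determine
\begin{gather*}
\eta=\eta_0+\sum_{j\le N}c_j\,\gamma q_j,\qquad
M_{ij}=(\Pi_\eta q_i,\Pi_\eta q_j)_\eta+\frac1N\delta_{ij},\\
a=M^{-1}m,\qquad y=\sum_{j\le N}a_jq_j,\qquad u=\Pi_\eta y .
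\end{gather*}
The term $\frac1N\delta_{ij}$ makes $M$ invertible even if the fields
$\Pi_\eta q_j$ are linearly dependent. The scheme is the It\^o equation
\begin{equation}\label{sde}
dc=a\,dt,\qquad
dm_j=\langle\Phi(t,\eta,u),q_j\rangle\,dt
+\langle\Sigma(\eta,u)\,dW,q_j\rangle,\qquad j\le N,
\end{equation}
with $c(0)=0$ and $m_j(0)=\langle\mu_0,q_j\rangle$. Lemma \ref{proj}(1) gives
$\dv^\eta u=0$ and $\partial_t\eta=\gamma y=\gamma u$.

On the open set $\{(c,m):\eta\in\sG\}$ the coefficients of \eqref{sde} are
locally Lipschitz, with constants of the form $C(1+|P(t)|)$ that may depend on
$N$. Hence there is a unique maximal solution. Its energy is
\[
\sE=\frac12\,m\cdot M^{-1}m+\frac12\langle\sL_e\eta,\eta\rangle
=\frac12(u,u)_\eta+\frac{|a|^2}{2N}+\frac12\langle\sL_e\eta,\eta\rangle .
\]

\begin{theorem}[Uniform estimates]\label{energy}
The solution of \eqref{sde} exists up to the time $\tau_N=T^\eta$ given by
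\eqref{exit}, and
\[
\bE\sup_{t\le\tau_N}\sE(t)+\bE\int_0^{\tau_N}\|u\|_V^2\,dt\le C .
\]
\end{theorem}

\begin{proof}
We stop the solution when $\eta$ leaves $\sK$, when $\sE\ge R$, or at time $T$,
whichever comes first. Until then $a$, and therefore $c$ and $m$, are bounded
and $\eta\in\cK$. So the solution stays in a compact subset of the domain of
the coefficients, and it exists up to this time.

For $f\in\bH$, let $f^N\in\R^N$ have the entries
$(f,\widehat{\Pi_\eta q_j})_\bH$. By the Cauchy-Schwarz inequality and the
definition of $M$,
\begin{equation}\label{bessel}
f^N\cdot M^{-1}f^N=\sup_{x\ne0}\frac{(f^N\cdot x)^2}{x\cdot Mx}
\le\frac{\|f\|_\bH^2}{\min(1,\delta_1)} .
\end{equation}
Taking $f=f_0$ shows that $\sE(0)\le C$. Let $(h_k)$ be an orthonormal basis of
$U_0$ and $g_k=G(u,\eta)h_k$. The path $M$ is $C^1$ in time, so It\^o's formula
gives
\[
d\sE=a\cdot dm-\frac12\,a\cdot\dot Ma\,dt
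+\frac12\sum_kg_k^N\cdot M^{-1}g_k^N\,dt
+\langle\sL_e\eta,\gamma u\rangle\,dt ,
\]
where $a\cdot dm=\langle\Phi,y\rangle\,dt+(G(u,\eta)\,dW,\hat u)_\bH$. Since
$\partial_tJ_\eta=J_\eta\dv^\eta w$ and the traces of the fields $\Pi_\eta q_j$
are constant in time,
\[
\frac12\,a\cdot\dot Ma=\frac12\int_\sO J_\eta(\dv^\eta w)|u|^2
+\int_\sO J_\eta\,u\cdot\Pi'_\eta[\gamma u]y .
\]
The same two terms occur in $\langle\Phi,y\rangle$, and $b^\eta(u,w,u)=0$. The
elastic terms cancel as well, and we are left with
\[
d\sE+2\nu\int_\sO J_\eta|D^\eta(u)|^2\,dt
=\ell_t(u)\,dt+\frac12\sum_kg_k^N\cdot M^{-1}g_k^N\,dt
+(G(u,\eta)\,dW,\hat u)_\bH .
\]
By \eqref{bessel} and Assumption \ref{G}, the sum is at most $C\sE$. Also
$|\ell_t(u)|\le C|P(t)|\,\|u\|_V$. Lemma \ref{korn} and Young's inequality now
give, for some $\kappa>0$ independent of $N$,
\[
d\sE+\kappa\|u\|_V^2\,dt\le C\big(\sE+|P|^2\big)\,dt+(G(u,\eta)\,dW,\hat u)_\bH .
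\]
The last term has quadratic variation at most $C\int\sE^2dt$. By the
Burkholder-Davis-Gundy inequality, the expectation of its supremum is at most
$\frac12\bE\sup\sE+C\bE\int\sE\,dt$. Gronwall's lemma yields the stated bound
up to our stopping time, uniformly in $R$. Thus $\sE$ reaches $R$ before
$\tau_N$ with probability at most $C/R$, and we let $R\to\infty$.
\end{proof}

\subsection{Approximate solutions}
Let $(u_N,\eta_N)=(u,\eta)$ on $[0,\tau_N)$, and let $u_N=0$ and
$\eta_N=\eta(\tau_N)$ on $[\tau_N,T]$. Then $\tau_N=T^{\eta_N}$, and by Theorem
\ref{energy}
\begin{equation}\label{bound}
\bE\,\sR(u_N,\eta_N)\le C .
\end{equation}
On all of $[0,T]$, the pair $(u_N,\eta_N)$ satisfies the constraints
\begin{equation}\label{constr}
\eta(t)\in\cK,\qquad \eta(t)=\eta_0+\int_0^t\gamma u\,dt',\qquad \Pi_\eta u=u .
\end{equation}
For any progressively measurable pair that satisfies \eqref{constr} and has
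$\sR(u,\eta)<\infty$ a.s., the bounds \eqref{growth} allow us to define the
$\sD'$-valued It\^o process
\begin{equation}\label{Z}
Z(t)=\mu_0+\int_0^t\Phi(t',\eta,u)\,dt'+\int_0^t\Sigma(\eta,u)\,dW .
\end{equation}
Let $Z_N$ be this process for $(u_N,\eta_N)$. For $j\le N$ and $t<\tau_N$,
equation \eqref{sde} reads
$\langle\mu(\eta_N,u_N),q_j\rangle+a_j/N=\langle Z_N,q_j\rangle$. Since
$|a|^2/N^2\le2\sE/N$, and $\mu(\eta_N,u_N)=0$ from time $\tau_N$ on, we obtain
\begin{equation}\label{defect}
\bE\int_0^T\big|\big\langle\mu(\eta_N,u_N)-\mathbf 1_{\{t<T^{\eta_N}\}}Z_N,\,
q_j\big\rangle\big|^2dt\le\frac CN,\qquad j\le N .
\end{equation}
Only \eqref{bound}--\eqref{defect} will be used in what follows.

\section{Passing \texorpdfstring{$N\to\infty$}{N to infinity}}

\subsection{Tightness results}
We work in the Polish space
\[
\Upsilon=L^2(0,T;X)\times C([0,T];H^s_0(0,L)).
\]

\begin{lem}[Compactness]\label{compact}
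Let $R>0$, and let $\mathcal C_1,\mathcal C_2,\dots$ be compact subsets of
$L^2(0,T)$. The set of pairs $(u,\eta)$ that satisfy \eqref{constr},
$\sR(u,\eta)\le R$, and $\langle\mu(\eta,u),q_j\rangle\in\mathcal C_j$ for all
$j$ is relatively compact in $\Upsilon$.
\end{lem}

\begin{proof}
Take a sequence $(u_n,\eta_n)$ in this set. The $\eta_n$ are bounded in
$H^2_0(0,L)$ and uniformly Lipschitz in time with values in $L^2(0,L)$. By
interpolation and the Arzel\`a-Ascoli theorem, along a subsequence,
\[
\eta_n\to\eta\ \text{ in }C([0,T];H^s_0),\qquad
u_n\rightharpoonup u\ \text{ in }L^2(0,T;V).
\]
Then $\Pi_{\eta_n}\to\Pi_\eta$ in operator norm and $J_{\eta_n}\to J_\eta$ in
$C(\bar\sO)$, uniformly in time. Hence $u_n-\Pi_\eta u_n\to0$ in $L^2(0,T;V)$,
and so $\Pi_\eta u=u$. The differences $d_n=u_n-u$ therefore satisfy
\begin{equation}\label{dn}
d_n-\Pi_\eta d_n\to0\ \text{ in }L^2(0,T;V),\qquad
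(d_n,\Pi_\eta q_j)_\eta\to0\ \text{ in }L^2(0,T).
\end{equation}
The second sequence converges strongly because it converges weakly to $0$ and
its distance from the compact set $\mathcal C_j-(u,\Pi_\eta q_j)_\eta$ tends to
$0$.

Let $\pi_k$ be the orthogonal projection in $V$ onto the span of
$q_1,\dots,q_k$. Since $\sD$ is dense in $V$, the self-adjoint operators
$I-\pi_k$ tend to $0$ strongly. The operators $\Pi_\zeta:V\to X$,
$\zeta\in\cK$, are compact and form a norm compact family. Therefore
\[
\ep_k:=\sup_{\zeta\in\cK}\|\Pi_\zeta(I-\pi_k)\|_{V\to X}\to0 .
\]
Now write
\[
(d_n,d_n)_\eta=(d_n,d_n-\Pi_\eta d_n)_\eta+(d_n,\Pi_\eta\pi_kd_n)_\eta
+(d_n,\Pi_\eta(I-\pi_k)d_n)_\eta
\]
and integrate over $(0,T)$. For fixed $k$, the field $\pi_kd_n$ is a
combination of $q_1,\dots,q_k$ with coefficients bounded in $L^2(0,T)$. So the
first two terms on the right tend to $0$ by \eqref{dn}. The third is at most
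$CR\ep_k$. It follows that $d_n\to0$ in $L^2(0,T;L^2(\sO))$, and by
interpolation with the bound in $L^2(0,T;V)$, also in $L^2(0,T;X)$.
\end{proof}

\begin{lem}[Tightness]\label{tight}
The laws of $(u_N,\eta_N)$ are tight on $\Upsilon$.
\end{lem}

\begin{proof}
Fix $j$. By \eqref{growth} and \eqref{bound}, the drift part of
$\langle Z_N,q_j\rangle$ is bounded in $L^1(\Omega;W^{1,1}(0,T))$. The
increment of its martingale part over $[t',t]$ has second moment at most
$C|t-t'|$, so that part is bounded in $L^2(\Omega;H^{1/4}(0,T))$. Both
$W^{1,1}(0,T)$ and $H^{1/4}(0,T)$ embed compactly in $L^2(0,T)$. Hence the laws
of $\langle Z_N,q_j\rangle$ are tight on $L^2(0,T)$. The map
$(f,\tau)\mapsto\mathbf 1_{[0,\tau)}f$ is continuous from
$L^2(0,T)\times[0,T]$ to $L^2(0,T)$, so the laws of
$\mathbf 1_{[0,\tau_N)}\langle Z_N,q_j\rangle$ are tight too. By
\eqref{defect}, so are the laws of $\langle\mu(\eta_N,u_N),q_j\rangle$.

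Given $\ep>0$, choose compact sets $\mathcal C_j$ with
$\bP(\langle\mu(\eta_N,u_N),q_j\rangle\notin\mathcal C_j)\le2^{-j}\ep$ for all
$N$, and choose $R$ with $\bP(\sR(u_N,\eta_N)>R)\le\ep$ for all $N$. With
probability at least $1-2\ep$, the pair $(u_N,\eta_N)$ lies in the set of Lemma
\ref{compact}.
\end{proof}

\subsection{Almost sure convergence}
We first recall a known fact about stochastic integrals; see \cite{Ben} and
\cite[Lemma 2.1]{DGT}. Let $\mathcal H=L^2(0,T;L_2(U_0;\sD'))$. We call $(g,W)$
an \emph{It\^o pair} if $g$ has paths in $\mathcal H$ and is progressively
measurable for a filtration with respect to which $W$ is a Wiener process with
covariance $Q$.

\begin{lem}[Stochastic integrals]\label{stoch}
For an It\^o pair $(g,W)$ and any random variable $\Xi$, the law of $(\Xi,g,W)$
determines the law of $(\Xi,\int_0^\cdot g\,dW)$. If It\^o pairs $(g_N,W_N)$
converge a.s.\ in $\mathcal H\times C([0,T];U)$ to an It\^o pair $(g,W)$, then
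$\int_0^\cdot g_N\,dW_N\to\int_0^\cdot g\,dW$ in probability in
$C([0,T];\sD')$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into $n$ equal intervals. On each of them, let $T_ng$ be the
mean of $g$ over the preceding interval (zero on the first), composed with the
projection onto the first $n$ eigenvectors of $Q$. The $T_n$ are contractions
on $\mathcal H$ that converge to the identity strongly, hence uniformly on
compact sets. The integral $\int_0^\cdot T_ng\,dW$ is a finite sum, and it is a
continuous function of $(g,W)\in\mathcal H\times C([0,T];U)$. For all
$\ep,\kappa>0$ we have the standard inequality (see \cite[Chapter 4]{DZ})
\[
\bP\Big(\sup_{t\le T}\Big\|\int_0^t(g-T_ng)\,dW\Big\|_{\sD'}>\ep\Big)
\le\frac{C\kappa}{\ep^2}+\bP\big(\|g-T_ng\|_{\mathcal H}^2>\kappa\big).
\]
So $\int T_ng\,dW\to\int g\,dW$ in probability, uniformly over It\^o pairs for
which the laws of $g$ form a tight family. Both claims follow.
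\end{proof}

\begin{theorem}[The limiting equation]\label{limit}
There are a stochastic basis with Wiener process $W$ and a progressively
measurable pair $(u,\eta)$ with paths in $\Upsilon$ that satisfies
\eqref{constr} and $\bE\,\sR(u,\eta)<\infty$, such that, with $Z$ as in
\eqref{Z}, almost surely
\begin{equation}\label{muZ}
\mu(\eta(t),u(t))=Z(t)\quad\text{in }\sD'\quad\text{for a.e. }t\in[0,T^\eta).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{tight} and the theorems of Prohorov and Skorohod, along a
subsequence there are copies $(u_N,\eta_N,W_N)$ of $(u_N,\eta_N,W)$ on a new,
complete probability space that converge a.s.\ in $\Upsilon\times C([0,T];U)$
to a limit $(u,\eta,W)$. The copies satisfy \eqref{bound} and \eqref{constr}.
The functional $\sR$ is lower semicontinuous on $\Upsilon$, so Fatou's lemma
gives
\[
\bE\,\sR(u,\eta)\le\bE\liminf_N\sR(u_N,\eta_N)\le C .
\]
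Thus for almost every $\omega$ there is a subsequence, depending on $\omega$,
along which
\begin{equation}\label{wk}
u_N\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad
\eta_N\rightharpoonup\eta\ \text{ in }L^2(0,T;H^2_0).
\end{equation}
It follows that the limit satisfies \eqref{constr}.

Let $(\sF_t)$ be the usual augmentation of the filtration generated by the
continuous process $(\int_0^tu\,dt',W(t))$. By \eqref{constr}, $\eta$ is
adapted. We represent $u$ by the progressively measurable process
$\lim_{k\to\infty}k\int_{t-1/k}^tu\,dt'$, where the limit is taken in $V$ and
is set to $0$ if it does not exist. We do the same for each $N$. The
independence of the increments of the Wiener process from the past can be
expressed through expectations of bounded continuous functions on
$\Upsilon\times C([0,T];U)$. So it holds for the copies and for the limit.
Hence $W_N$ and $W$ are Wiener processes for their respective filtrations, and
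\eqref{Z} defines processes $Z_N$ and $Z$ on the new space. By Lemma
\ref{stoch}, the estimate \eqref{defect} remains true there.

Assumption \ref{G} and the continuity of $\Pi_\eta$ give
$\Sigma(\eta_N,u_N)\to\Sigma(\eta,u)$ in $\mathcal H$ a.s. By Lemma
\ref{stoch}, after passing to a deterministic subsequence, the stochastic
integrals in $Z_N$ converge uniformly to the one in $Z$ a.s. We may also assume
that the time integral in \eqref{defect} tends to $0$ a.s.\ for every $j$.

The rest of the argument is pathwise. Fix $\omega$ for which all this holds,
and then a further subsequence that satisfies \eqref{wk}. We have $u_N\to u$
strongly in $L^2(0,T;X)$ and weakly in $L^2(0,T;V)$. Also $B_{\eta_N}$,
$S_{\eta_N}$ and $\Pi_{\eta_N}$ converge in norm, uniformly in time. So we can
pass to the limit in the time integral of each term of \eqref{struct}, and we
get $\langle Z_N(t),q_j\rangle\to\langle Z(t),q_j\rangle$ for all $t$ and $j$.
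Moreover
$\langle\mu(\eta_N,u_N),q_j\rangle\to\langle\mu(\eta,u),q_j\rangle$ in
$L^2(0,T)$. If $t_0<T^\eta$, then $t_0<T^{\eta_N}$ for large $N$, by lower
semicontinuity. Therefore $\langle\mu(\eta,u)-Z,q_j\rangle=0$ a.e.\ on
$(0,t_0)$ for every $j$, which proves \eqref{muZ}.
\end{proof}

Equation \eqref{muZ} is the weak formulation for the test functions
$\Pi_{\eta(t)}q$ with $q\in\sD$ fixed. It remains to deduce it for random test
functions.

\begin{theorem}[Main result]\label{main}
Let $T,\delta_1,\delta_2>0$ and $\frac32<s<2$. Suppose that
$P_{in/out}\in L^2(0,T)$, that $G$ satisfies Assumption \ref{G}, and that the
initial data satisfy \eqref{data}. Then the stochastic basis and the processes
$(u,\eta)$ of Theorem \ref{limit}, together with
\[
T^\eta=T\wedge\inf\Big\{t\ge0:\ \min_{\bar\sO}J_{\eta(t)}\le\delta_1\
\text{ or }\ \|\eta(t)\|_{H^s}\ge1/\delta_2\Big\},
\]
form a martingale solution in the sense of Definition \ref{sol}.
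\end{theorem}

\begin{proof}
Part (1) of the definition is contained in Theorem \ref{limit}. The process
$\eta$ is adapted, is continuous in $H^s_0(0,L)$, and starts in the open set
$\sK$. So $T^\eta$ is an a.s.\ positive stopping time.

Let $q$ be adapted, with $C^1$ paths in $\sD$ and $\dv^\eta q=0$. By Lemma
\ref{proj}(1), $\Pi_{\eta(t)}q(t)=q(t)$. We differentiate this identity along a
fixed path. For small $h$, the segment
$\eta_\theta=(1-\theta)\eta(t)+\theta\eta(t+h)$, $0\le\theta\le1$, lies in
$\sG$, and
\[
\frac{q(t+h)-q(t)}h=\Pi_{\eta(t+h)}\frac{q(t+h)-q(t)}h
+\int_0^1\Pi'_{\eta_\theta}\Big[\frac{\eta(t+h)-\eta(t)}h\Big]q(t)\,d\theta .
\]
For a.e.\ $t$, the difference quotient of $\eta$ tends to $\gamma u(t)$ in
$H^{1/3}(0,L)$. Lemma \ref{proj}(2) then gives
$\partial_tq=\Pi_\eta\partial_tq+\Pi'_\eta[\gamma u]q$ in $L^{8/7}(\sO)$. Since
also $\gamma\Pi_\eta\partial_tq=\gamma\partial_tq$, the definitions
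\eqref{coef} show that
\begin{equation}\label{key}
\langle\mu(\eta,u),\partial_tq\rangle+\langle\Phi(t,\eta,u),q\rangle
=(u,\partial_tq)_\eta+\sA(t,\eta,u;q)\qquad\text{for a.e. }t .
\end{equation}

We apply It\^o's product rule to the It\^o process $Z$ in the Hilbert space
$\sD'$ and the adapted $C^1$ process $q$ in $\sD$. Almost surely, for all $t$,
\[
\langle Z(t),q(t)\rangle=\langle\mu_0,q(0)\rangle
+\int_0^t\big[\langle Z,\partial_tq\rangle
+\langle\Phi(t',\eta,u),q\rangle\big]\,dt'
+\int_0^t\langle\Sigma(\eta,u)\,dW,q\rangle .
\]
For a.e.\ $t<T^\eta$, by \eqref{muZ}, we may replace $Z$ by $\mu(\eta,u)$ on
both sides. The time integral is then given by \eqref{key}. Because
$\Pi_\eta q=q$, the other three terms are $(u(t),q(t))_{\eta(t)}$,
$(f_0,\hat q(0))_\bH$ and $\int_0^t(G(u,\eta)\,dW,\hat q)_\bH$. This is
\eqref{weak}.
\end{proof}

\end{document}
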